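\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mob}{\textsf{M\"ob}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Singular limits of relative entropies\\ by averaging over scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the index of an arbitrary subnet of a conformal net is recovered from a singular limit of relative entropies. The proof averages one observable over dilations and applies the mean ergodic theorem. It needs no division into cases, and it works for every M\"obius covariant net with the split property.
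\end{abstract}

\section{Introduction}

Relative entropy gives a way to measure entanglement in quantum field theory, where the local algebras carry no density matrices; see \cite{HS,Wit} for surveys. For a conformal net $\A$ the basic example is the vacuum mutual information of two separated intervals. In the examples treated in \cite{LX}, its behavior as the gap closes determines the central charge and the global index.

On passing from $\A$ to a subnet $\B$, the mutual information drops by $S(\omega,\omega\cdot E)$. Here $\omega$ is the vacuum state, and $E$ is the conditional expectation onto $\B$ in one of the two intervals. Longo and Xu \cite[Th.~4.4]{LX} showed that this quantity tends to $\ln[\A:\B]$ as the gap closes, provided that $\B$ is strongly additive and of finite index. Related finite index results are in \cite{Xu20,Hol}, and a physical discussion of fixed point nets is in \cite{CHMP}. Xu \cite[Th.~3.2]{Xu25} removed both hypotheses. His proof has three cases. Irreducible subnets of finite index are handled by a limit theorem from \cite{Xu20}. Irreducible subnets of infinite index are handled by approximating projections of small conditional expectation. For reducible subnets, results on the Virasoro subnet produce a nontrivial coset, and a second theorem shows that the mutual information of the coset diverges.

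In Theorem \ref{main} we prove the full result by a single argument. Let $\mu$ be the limit. The bound $\mu\le\ln[\A:\B]$ follows as usual from the Pimsner--Popa inequality, so the content is the reverse bound. Take a positive observable $a$ localized in the two intervals, and average it over many dilations toward their common end point. Both $\omega$ and $\omega\cdot E$ are dilation invariant, so the two expectation values do not change. In the vacuum, however, the variance of the average tends to zero. Jensen's inequality then gives $\omega(a)\le e^{\mu}\,\omega(E(a))$. By the Reeh--Schlieder theorem this is the Pimsner--Popa inequality with constant $e^\mu$, and hence $[\A:\B]\le e^\mu$. The relative commutant of $\B$ never appears, and diffeomorphism covariance is needed only to supply the split property.

The ingredients have precedents. Xu bounds the entropy from below by restricting to the algebra generated by one observable \cite[Prop.~2.4]{Xu25}. He also uses dilations toward the common end point to exclude normal product states \cite[Prop.~2.5]{Xu25}, an idea going back to Roberts \cite{Rob}. Our Proposition \ref{avg} is a noncommutative form of a classical fact: the absolutely continuous part of an invariant probability measure with respect to an ergodic one has constant density. What we add is the use of ergodic averages to obtain the sharp lower bound. No result of \cite{LX,Xu20,Xu25} is used in the proof.

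\section{Preliminaries}

\subsection{Relative entropy and index}

We write $S(\omega,\phi)$, or $S_M(\omega,\phi)$, for Araki's relative entropy of two normal states on a von Neumann algebra $M$. We need three standard properties \cite[Ch.~5]{OP}.

\begin{theorem}\label{ent}
\begin{enumerate}
\item[(1)] $S(\omega,\phi)$ does not increase under restriction to a von Neumann subalgebra.
\item[(2)] If $\omega\le C\phi$, then $S(\omega,\phi)\le\ln C$.
\item[(3)] If $b\in M_+$ is invertible, then $\omega(\ln b)\le S(\omega,\phi)+\ln\phi(b)$.
\end{enumerate}
\end{theorem}

Property (3) is the easy half of the Donsker--Varadhan variational formula (cf.\ \cite{Petz}). To check it, use (1) to restrict to the algebra generated by $b$, so that $\omega$ and $\phi$ become probability measures on the spectrum of $b$. If the entropy is finite, then $d\omega=f\,d\phi$ and $S(\omega,\phi)=\int\ln f\,d\omega$. Jensen's inequality gives $\int\ln(t/f(t))\,d\omega(t)\le\ln\int t\,d\phi(t)$, which is (3).

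Now let $M$ be a type III factor, let $N\subset M$ be either a type III subfactor or $\mathbb C$, and let $E:M\to N$ be a faithful normal conditional expectation. Its index in the sense of Kosaki \cite{Kos} is the best constant in the Pimsner--Popa inequality (\cite{PP}, \cite[\S4]{L89}, \cite{BDH}):
\begin{equation}\label{pp}
\Ind E=\min\{C>0:\ y\le C\,E(y)\ \text{ for all } y\in M_+\},
\end{equation}
where $\min\emptyset=\infty$. If $N=\mathbb C$, both sides are infinite.

It is well known that the inequality survives tensoring with another algebra. We recall the reason.

\begin{lemma}\label{tensor}
If $C=\Ind E<\infty$ and $R$ is a von Neumann algebra, then $a\le C\,(\id\otimes E)(a)$ for all positive $a\in R\,\bar\otimes\,M$.
\end{lemma}

\begin{proof}
The map $T=CE-\id$ is a positive $N$-bimodule map. By normality and Kaplansky's density theorem we may take $a=c^*c$ with $c=\sum_{i=1}^m x_i\otimes y_i$. Since $N$ is of type III, there are $v_1,\dots,v_m\in N$ with $v_i^*v_j=\delta_{ij}$. Put $y=\sum_i y_iv_i^*$ and $z=\sum_i x_i\otimes v_i$. Then
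\[
(\id\otimes T)(c^*c)=\sum_{i,j}x_i^*x_j\otimes T(y_i^*y_j)=z^*\bigl(1\otimes T(y^*y)\bigr)z\ge0 .\qedhere
\]
\end{proof}

\subsection{An estimate from ergodic averages}

Let $M_1\subset M_2\subset\cdots$ be von Neumann algebras on a Hilbert space, with union $\M$. Let $\omega$ be the state given by a unit vector $\Omega$, and let $\phi$ be a state on $\M$ that is normal on each $M_n$. By Theorem \ref{ent}(1), $S_{M_n}(\omega,\phi)$ increases to a limit $\mu\in[0,\infty]$.

\begin{proposition}\label{avg}
Let $V$ be a unitary whose space of fixed vectors is $\mathbb C\Omega$. Let $a\in\M$ be positive, and suppose that
\[
V^kaV^{-k}\in\M\quad\text{and}\quad\phi(V^kaV^{-k})=\phi(a)\qquad\text{for all }k\ge0 .
\]
If $\mu<\infty$, then $\omega(a)\le e^{\mu}\phi(a)$.
\end{proposition}

\begin{proof}
It suffices to treat $a+\epsilon$ for each $\epsilon>0$, so assume $a\ge\epsilon$. The average
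\[
b_m=\frac1m\sum_{k=0}^{m-1}V^kaV^{-k}
\]
lies in some $M_n$ and satisfies $b_m\ge\epsilon$ and $\phi(b_m)=\phi(a)$. By Theorem \ref{ent}(3),
\begin{equation}\label{dv}
\omega(\ln b_m)\le\mu+\ln\phi(a).
\end{equation}
By von Neumann's mean ergodic theorem, $b_m\Omega=\frac1m\sum_{k<m}V^ka\Omega$ converges in norm to the projection of $a\Omega$ onto $\mathbb C\Omega$, which is $\omega(a)\Omega$. The logarithm has Lipschitz constant $1/\epsilon$ on $[\epsilon,\infty)$, so the spectral theorem gives
\[
|\omega(\ln b_m)-\ln\omega(a)|\le\epsilon^{-1}\,\|b_m\Omega-\omega(a)\Omega\|\longrightarrow0 .
\]
Letting $m\to\infty$ in \eqref{dv} yields $\ln\omega(a)\le\mu+\ln\phi(a)$.
\end{proof}

\subsection{Nets and subnets}\label{nets}

The background for this section can be found in \cite{GL} and \cite[\S3]{L03}. Intervals of $S^1$ are open, connected, nonempty and not dense. A \emph{M\"obius net} $\A$ assigns to each interval $I$ a von Neumann algebra $\A(I)$ on a Hilbert space $\Hi$, subject to the following conditions.
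\begin{itemize}
\item The assignment preserves inclusions, and the algebras of disjoint intervals commute.
\item There is a strongly continuous positive energy unitary representation $U$ of the M\"obius group $\Mob$ with $U(g)\A(I)U(g)^*=\A(gI)$.
\item The $U$-invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for $\bigvee_I\A(I)$.
\end{itemize}
The vacuum state is $\omega=\langle\,\cdot\,\Omega,\Omega\rangle$. By the Reeh--Schlieder theorem, $\Omega$ is cyclic and separating for every $\A(I)$. Each $\A(I)$ is a type III factor, unless $\A$ is \emph{trivial}, that is, $\A(I)=\mathbb C$ for all $I$.

The net is \emph{split} if $x\otimes y\mapsto xy$ extends to an isomorphism of $\A(I)\,\bar\otimes\,\A(J)$ onto $\A(I)\vee\A(J)$ whenever $\bar I\cap\bar J=\emptyset$. A \emph{conformal net} is a M\"obius net that is also diffeomorphism covariant. Every conformal net is split \cite{MTW}.

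A \emph{subnet} $\B\subset\A$ is an inclusion preserving family of von Neumann subalgebras $\B(I)\subset\A(I)$ with $U(g)\B(I)U(g)^*=\B(gI)$ for $g\in\Mob$. Again $\B(I)$ is a type III factor or $\mathbb C$. The projection $P$ onto $\overline{\B(I)\Omega}$ does not depend on $I$ and commutes with $U$. By \cite[Lemma 13]{L03} there are faithful normal conditional expectations $E_I:\A(I)\to\B(I)$ with $E_I(y)\Omega=Py\Omega$. Since $\Omega$ is separating, they agree under inclusion of intervals, and
\begin{equation}\label{cov}
E_{gI}\bigl(U(g)yU(g)^*\bigr)=U(g)E_I(y)U(g)^*,\qquad y\in\A(I),\ g\in\Mob .
\end{equation}
The \emph{index} of the subnet is $[\A:\B]=\Ind E_I$, which is independent of $I$ by \eqref{cov}. This is also the minimal index of $\B(I)\subset\A(I)$. Indeed, if the minimal index is finite, then the inclusion is irreducible \cite[Lemma 14]{L03}, so $E_I$ is its only faithful normal expectation.

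Identify $S^1$ with $\mathbb R\cup\{\infty\}$ by any fractional linear map, of either orientation, so that $\Mob$ becomes $PSL(2,\mathbb R)$. The following is a case of Mautner's lemma \cite{Mau}.

\begin{lemma}\label{mautner}
Let $g$ be the dilation $t\mapsto t/2$. The space of vectors fixed by $U(g)$ is $\mathbb C\Omega$.
\end{lemma}

\begin{proof}
Suppose $U(g)\xi=\xi$. Let $h$ be $t\mapsto t+s$ or $t\mapsto t/(1+st)$, with $s\in\mathbb R$. Then $g^khg^{-k}\to1$ as $k\to+\infty$ or $k\to-\infty$ respectively, so
\[
\|U(h)\xi-\xi\|=\|U(g^khg^{-k})\xi-\xi\|\longrightarrow0 .
\]
These $h$ generate $\Mob$. Hence $\xi$ is $U$-invariant and lies in $\mathbb C\Omega$.
\end{proof}

\section{Singular limits}

Let $\A$ be a split M\"obius net and $\B\subset\A$ a subnet. Cut an interval $I$ at an interior point, and call the two pieces $I_1$ and $I_2$. Fix intervals $J_1\subset J_2\subset\cdots$ with union $I_2$ such that $\bar J_n\cap\bar I_1=\emptyset$ for all $n$. By the split property,
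\[
M_n:=\A(I_1)\vee\A(J_n)\cong\A(I_1)\,\bar\otimes\,\A(J_n).
\]
Let $E_n=\id\otimes E_{J_n}$. This is the normal conditional expectation of $M_n$ onto $\A(I_1)\vee\B(J_n)$ determined by
\[
E_n(xy)=xE_I(y),\qquad x\in\A(I_1),\ y\in\A(J_n).
\]
For conformal nets the next statement is \cite[Th.~3.2]{Xu25}.

\begin{theorem}\label{main}
For every split M\"obius net $\A$, in particular for every conformal net, and for every subnet $\B\subset\A$ of finite or infinite index,
\[
\lim_{n\to\infty}S_{M_n}(\omega,\omega\cdot E_n)=\ln[\A:\B].
\]
\end{theorem}

\begin{proof}
If $\A$ is trivial both sides are $0$, so assume it is not. Since $E_{n+1}$ extends $E_n$, the states $\omega\cdot E_n$ define a single state $\phi$ on $\M=\bigcup_nM_n$, and the entropies increase to a limit $\mu\in[0,\infty]$.

\emph{Upper bound.} If $C=[\A:\B]$ is finite, Lemma \ref{tensor} gives $\omega\le C\phi$ on each $M_n$. So $\mu\le\ln[\A:\B]$ by Theorem \ref{ent}(2).

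\emph{Lower bound.} We may assume $\mu<\infty$. Choose the coordinate on $S^1$ so that $I_1=(-\infty,0)$ and $I_2=(0,1)$. Let $g$ be the dilation $t\mapsto t/2$, let $V=U(g)$, and let $K=(\frac12,\frac34)$. Take $x\in\A(I_1)$ and $y\in\A(K)_+$, and put $a=x^*xy$. By locality $a$ is positive.

Let $k\ge0$. We have $g^kI_1=I_1$. The closure of $g^kK$ is a compact subset of $I_2$, so it lies in some $J_n$. For this $n$ we have $V^kaV^{-k}\in M_n$, and \eqref{cov} gives
\[
E_n(V^kaV^{-k})=V^k\,x^*xE_K(y)\,V^{-k}.
\]
Since $V\Omega=\Omega$, it follows that $\phi(V^kaV^{-k})=\omega(x^*xE_K(y))$ for every $k\ge0$. By Lemma \ref{mautner} and Proposition \ref{avg}, $\omega(a)\le e^\mu\phi(a)$. As $x$ commutes with $\A(K)$, this reads
\[
\langle y\,x\Omega,x\Omega\rangle\le e^{\mu}\,\langle E_K(y)\,x\Omega,x\Omega\rangle .
\]
The vectors $x\Omega$ with $x\in\A(I_1)$ are dense in $\Hi$. Therefore $y\le e^\mu E_K(y)$ for every $y\in\A(K)_+$, and \eqref{pp} gives $[\A:\B]\le e^\mu$.
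\end{proof}

The divergence of mutual information \cite[Th.~3.4]{Xu25}, which is a separate step in Xu's proof, is now a special case.

\begin{corollary}
Let $\A$ be a nontrivial split M\"obius net, and let $\phi_n$ be the normal state on $M_n$ with $\phi_n(xy)=\omega(x)\omega(y)$ for $x\in\A(I_1)$ and $y\in\A(J_n)$. Then $S_{M_n}(\omega,\phi_n)\to\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the subnet $\B=\mathbb C$, for which $\omega\cdot E_n=\phi_n$ and $[\A:\B]=\infty$.
\end{proof}

\end{document}
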